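\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fid}{Fid}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\F{{\mathbb F}}

\begin{document}

\title[Spectral invariants and the conjugacy relation]{Spectral invariants and the conjugacy relation on unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hjorth and T\"ornquist proved that conjugacy of unitary representations of a second countable locally compact group is $F_{\sigma\delta}$. We determine exactly when this can be sharpened to a classification by measure classes, as in the spectral theorem: conjugacy is Borel reducible to measure equivalence if and only if the group is of type I. The same holds for separable C$^*$-algebras. It follows that the conjugacy relations of countably infinite amenable groups fall into exactly two Borel reducibility degrees.
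\end{abstract}

\maketitle

\section{Introduction}

Fix a separable infinite dimensional complex Hilbert space $H$. For a countable discrete group $\Gamma$, let $\Rep(\Gamma,H)$ be the Polish space of unitary representations of $\Gamma$ on $H$, and write $\sigma\simeq\pi$ when $\sigma$ and $\pi$ are conjugate by a unitary. Answering a question of Effros \cite{effros}, Hjorth and T\"ornquist \cite{HT} showed that $\simeq$ is $F_{\sigma\delta}$. They also showed that it is $\mathbf\Pi^0_3$-complete for infinite $\Gamma$. The Borel hierarchy therefore does not distinguish between the conjugacy problems of any two infinite groups.

For $\Gamma=\Z$ much more is true, since the spectral theorem classifies representations by measure classes. To ask the same of other groups, recall that an equivalence relation $E$ is \emph{Borel reducible} to $E'$, written $E\leq_B E'$, if there is a Borel map $f$ with $xEy\iff f(x)E'f(y)$. The relations are \emph{bireducible} if each reduces to the other, and $E<_BE'$ means that only the first reduction exists. Let $P(2^\N)$ be the space of Borel probability measures on $2^\N$, and let $\equiv_m$ be \emph{measure equivalence}, that is, mutual absolute continuity. This relation is itself $F_{\sigma\delta}$. We find all groups for which the bound of \cite{HT} can be improved to a reduction to $\equiv_m$.

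\begin{theorem}\label{t.groups}
Let $\Gamma$ be a countable discrete group. The conjugacy relation in $\Rep(\Gamma,H)$ is Borel reducible to measure equivalence if and only if $\Gamma$ has an abelian subgroup of finite index.
\end{theorem}

The ``if'' part is classical. The closest earlier result in the other direction is due to Wang \cite{wang}, who recently proved non-reducibility for $\Gamma=\F_\infty$, answering questions of Thomas \cite[Question 8.2]{thomas} and of Ding and Gao \cite{DG}. Theorem \ref{t.groups} covers every group for which non-reducibility can hold, for instance the integer Heisenberg group and the locally finite group $\bigoplus_\N\mathrm{Sym}(3)$. Earlier work showed that non-type I groups admit no classification by countable structures \cite{KLP,farah}. That does not exclude measure classes, which admit no such classification either \cite{KS}.

Our results hold in the full generality of \cite{HT}. For a separable C$^*$-algebra $A$, let $\Rep(A,H)$ be the standard Borel space of non-degenerate representations on $H$, with conjugacy relation $\simeq_A$. A second countable locally compact group is treated by taking $A=C^*(\Gamma)$. A separable involutive Banach algebra, with degenerate representations allowed, is treated by adjoining a unit to its enveloping C$^*$-algebra. We write $\sigma\perp\pi$ if $\sigma$ and $\pi$ have no non-zero intertwiner. By Thoma's theorem \cite{thoma}, a countable group is of type I exactly when it is abelian by finite, so Theorem \ref{t.groups} is a special case of the following.

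\begin{theorem}\label{t.main}
Let $A$ be a separable C$^*$-algebra. Then ${\simeq_A}\leq_B{\equiv_m}$ if and only if $A$ is of type I.

In fact, if $A$ is not of type I, there are a standard probability space $(X,m)$ and a Borel map $x\mapsto\pi_x\in\Rep(A,H)$ such that:
\begin{enumerate}[\rm(a)]
\item each $\pi_x$ is conjugate to $\pi_x\oplus\pi_x\oplus\cdots$;
\item for every $x$, we have $\pi_y\perp\pi_x$ for almost all $y$;
\item if $F:X\to P(2^\N)$ is Borel and $\pi_x\simeq\pi_y$ implies $F(x)\equiv_mF(y)$, then $F$ maps a conull set into a single measure class.
\end{enumerate}
\end{theorem}

Thus two randomly chosen members of the family are disjoint, yet every Borel measure class invariant takes the same value on both. Wang's construction draws on the dimension theory of modules over semifinite factors. Multiplicity plays no role in ours, and (a) shows that quasi-equivalence is not reducible to $\equiv_m$ either.

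For amenable groups, and more generally for nuclear algebras, we obtain the exact complexity. Let $D=M_{2^\infty}$ be the CAR algebra.

\begin{theorem}\label{t.nuclear}
We have ${\equiv_m}<_B{\simeq_D}\leq_B{\simeq_A}$ for every separable C$^*$-algebra $A$ not of type I. If $A$ is separable and nuclear with uncountable spectrum, then $\simeq_A$ is bireducible with $\equiv_m$ when $A$ is of type I, and with $\simeq_D$ otherwise. In particular, the countably infinite amenable groups realize exactly two degrees.
\end{theorem}

What is new here is the strict inequality. The reductions are of a known kind. For irreducible representations the corresponding bireducibility is due to Elliott \cite{elliott} for AF algebras, to Thomas \cite{thomas} for amenable groups, and to Lupini \cite{lupini} for nuclear algebras.

In the nuclear case, a family as in Theorem \ref{t.main} cannot consist of irreducible representations. Write $\ell^2$ also for the relation $\sum_n(s_n-t_n)^2<\infty$ on $\R^\N$.

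\begin{theorem}\label{t.irr}
Let $A$ be separable and nuclear. Every Borel probability measure on the irreducible representations in $\Rep(A,H)$ has a conull Borel set on which $\simeq_A$ is Borel reducible to $\ell^2$, and hence to $\equiv_m$.
\end{theorem}

The target $\ell^2$ is natural, since Farah \cite{farah} reduced $\ell^2$ on $[0,1]^\N$ to conjugacy of irreducible representations of any non-type I algebra. We do not determine the exact degree of $\simeq_A$ for non-nuclear $A$; see Remark \ref{r.open}.

The representations in Theorem \ref{t.main} come from mixtures of product states, taken along the branches of a randomly labelled tree. Any invariant must be stable under a slight random resampling of the labels. A hypercontractive inequality then forces its values to be absolutely continuous with respect to their average. Averaging over a compact group and taking square roots of densities are standard devices, also used in \cite{wang}. The principle that hypercontractivity survives in large product spaces, for functions that single out no coordinate, is familiar from \cite{KLLM}.

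In \S 2 we collect the facts we need about measures, dilations, type I algebras and fourth moments. The theorems are proved in \S 3, which ends with an application to measure preserving actions.

\section{Preliminaries}

\subsection{Measures}
We write $\|\cdot\|$ for the total variation norm, and $\mathcal C_l$ for the partition of $2^\N$ into cylinders of length $l$. For $\mu,\lambda\in P(2^\N)$, the mass of the part of $\mu$ singular to $\lambda$ is
\begin{equation}\label{e.sing}
\inf_{L\in\N}\|(\mu-L\lambda)^+\|=\inf_{L\in\N}\ \lim_{l\to\infty}\sum_{C\in\mathcal C_l}(\mu(C)-L\lambda(C))^+ ,
\end{equation}
and the sums increase with $l$. In particular $\{\mu:\mu\ll\lambda\}$ is Borel. On this set the map $\mu\mapsto d\mu/d\lambda\in L^1(\lambda)$ is Borel, because the norm is lower semicontinuous and $L^1(\lambda)$ is separable.

\subsection{Dilations}
Representations and completely positive maps on $A$ will be identified with their normal extensions to $A^{**}$.

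\begin{lemma}\label{l.borel}
Let $\Psi_x:A\to\mathcal B(H)$ be completely positive maps with $\Psi_x(1)=1$, whose matrix coefficients are Borel in $x$. Then their minimal Stinespring dilations can be realized by a Borel map into $\Rep(A,H)$.
\end{lemma}

\begin{proof}
The dilation space is the separated completion of $A\odot H$ for the form $\langle a\otimes\xi,b\otimes\eta\rangle=\langle\Psi_x(b^*a)\xi,\eta\rangle$. It is infinite dimensional, as it contains a copy of $H$. Apply the Gram--Schmidt process to the vectors $a_i\otimes e_j$, where $(a_i)$ is dense in $A$ and $(e_j)$ is a basis of $H$, skipping dependent vectors. In the resulting basis the matrix coefficients of the dilation are Borel in $x$.
\end{proof}

Taking $\Psi(a)=\varphi(a)1$ for a state $\varphi$, we see that the infinite multiple of the GNS representation is a Borel function of $\varphi$.

A projection $q\in A^{**}$ is \emph{closed} if the set
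$$
Q_q=\{\psi\in A^*_+:\|\psi\|\leq1,\ \psi(1-q)=0\}
$$
is weak$^*$ closed. Call a unital C$^*$-algebra $B$ a \emph{closed corner} of $A$ if, for some closed projection $q$, the space $qAq$ is a C$^*$-subalgebra of $A^{**}$ with unit $q$ and is isomorphic to $B$. We use two published theorems.

\begin{theorem}\label{t.corner}
{\rm(i) (Glimm; see \cite[6.7.3]{pedersen})} $D$ is a closed corner of every separable C$^*$-algebra not of type I.

{\rm(ii) (Kirchberg \cite{kirchberg})} Every separable unital nuclear C$^*$-algebra $B$ is a closed corner of $D$.
\end{theorem}

Kirchberg states (ii) as a unital complete isometry of $B$ onto $D/(L+L^*)$, where $L$ is a closed left ideal. If $1-q$ is the support projection of $L$, this quotient is $qDq$ and its bidual is $qD^{**}q$. The induced unital complete isometry $B^{**}\to qD^{**}q$ is a $*$-isomorphism, which gives the form above.

\begin{lemma}\label{l.transfer}
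If $B$ is a closed corner of $A$, there is a Borel reduction $\rho\mapsto\tilde\rho$ of $\simeq_B$ to $\simeq_A$ that preserves direct sums, disjointness and irreducibility. Every non-zero subrepresentation of $\tilde\rho$ has a subspace carrying a non-zero representation of $B$.
\end{lemma}

\begin{proof}
Identify $B$ with $qAq$. Let $(\tilde\rho,V)$ be the minimal dilation of $\Psi(a)=\rho(qaq)$.

If $\varphi$ is the restriction to $B$ of a normal state of $qA^{**}q$, then $a\mapsto\varphi(qaq)$ belongs to $Q_q$. Such $\varphi$ are weak$^*$ dense among the states of $B$, so the same holds for all states of $B$. Hence $\Psi(1-q)=0$, and so $\Psi(qaq)=\Psi(a)=\rho(qaq)$ for $a\in A$. Thus $\Psi$ is unital and restricts to $\rho$ on $B$. By Lemma \ref{l.borel} the map $\rho\mapsto\tilde\rho$ can be taken Borel.

Since $\Psi$ is multiplicative on $B$, we have $\tilde\rho(b)V=V\rho(b)$ for $b\in B$. Therefore
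$$
\tilde\rho(q)\tilde\rho(a)V=\tilde\rho(qaq)V=V\rho(qaq)\qquad(a\in A),
$$
and minimality gives $\tilde\rho(q)=VV^*$.

Consequently an intertwiner of $\tilde\rho$ and $\tilde\sigma$ restricts, on the ranges of $\tilde\rho(q)$ and $\tilde\sigma(q)$, to an intertwiner of $\rho$ and $\sigma$. The restriction is unitary if the intertwiner is. It determines the intertwiner, because the range of $V$ is cyclic. This shows that $\tilde\rho\simeq\tilde\sigma$ implies $\rho\simeq\sigma$, and that disjointness and irreducibility are preserved. The converse implication and the statement on direct sums follow from uniqueness of minimal dilations. Finally, if $K\neq0$ is $\tilde\rho$-invariant, then $\tilde\rho(q)K$ is non-zero by cyclicity, and it is a $B$-invariant subspace of $K$.
\end{proof}

\subsection{Type I algebras}
The next result is classical multiplicity theory. We include the proof to make the Borelness clear.

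\begin{prop}\label{p.typeI}
If $A$ is separable and of type I, then ${\simeq_A}\leq_B{\equiv_m}$. If moreover the spectrum of $A$ is uncountable, then ${\equiv_m}\leq_B{\simeq_A}$.
\end{prop}

\begin{proof}
Every non-zero quotient of $A$ has a non-zero commutative hereditary subalgebra \cite[\S6.1]{pedersen}. So there is a countable continuous chain of ideals $I_\alpha$ from $0$ to $A$ such that $I_{\alpha+1}/I_\alpha$ is the ideal of $A/I_\alpha$ generated by a hereditary subalgebra $C_\alpha\cong C_0(Y_\alpha)$. Let $Y$ be the disjoint union of the $Y_\alpha$.

A representation $\pi$ is the direct sum of representations $\pi_\alpha$ of $A/I_\alpha$ on the spaces $H_\alpha=\overline{\pi(I_{\alpha+1})H}\ominus\overline{\pi(I_\alpha)H}$. The subspace $K_\alpha=\overline{\pi_\alpha(C_\alpha)H_\alpha}$ is cyclic for $\pi_\alpha$. Since $C_\alpha(A/I_\alpha)C_\alpha\subseteq C_\alpha$, the representation of $C_\alpha$ on $K_\alpha$ determines $\pi_\alpha$ up to conjugacy. Thus the conjugacy class of the representation $\pi^\circ$ of $C_0(Y)$ on $\bigoplus_\alpha K_\alpha$ is a complete invariant for $\pi$.

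Extend $\pi^\circ$ by zero to $H$, and let $\mu_{ij}$ be the measure on $Y$ representing $c\mapsto\langle\pi^\circ(c)e_i,e_j\rangle$. It is Borel in $\pi$, because the projection onto $\overline{\pi(I_\alpha)H}$ is the strong limit of the image of an approximate unit. Put $\mu=\sum_i2^{-i}\mu_{ii}$. By the martingale formula, the densities $d\mu_{ij}/d\mu$ can be chosen jointly Borel in $(\pi,y)$. The rank $\kappa(y)$ of their matrix is the multiplicity function of $\pi^\circ$. So the class of the image of $\mu/\|\mu\|$ under $y\mapsto(y,\kappa(y))$ is a complete invariant. Embedding $Y\times(\N\cup\{\infty\})$ into $2^\N$ gives the first reduction.

If the spectrum is uncountable, then some $Y_\alpha$ is uncountable and contains a Cantor set. A probability measure $\mu$ on this set extends to the state $a\mapsto\lim_n\mu(u_nau_n)$ of $A/I_\alpha$, where $(u_n)$ is an approximate unit of $C_\alpha$. If $\pi$ is the infinite multiple of its GNS representation, then $\pi^\circ$ is multiplication on $L^2(\mu)\otimes H$. This gives the second reduction.
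\end{proof}

\subsection{Fourth moments}
Say that a linear space of real functions on a finite probability space has \emph{moment constant} $c\geq1$ if $\|f\|_4\leq c\|f\|_2$ for all its members. Bonami's lemma \cite[\S9.1]{odonnell} states that the polynomials of degree at most $k$ in any number of independent uniform signs have moment constant $3^{k/2}$.

If $W$ and $W'$ have moment constants $c$ and $c'$, then $W\otimes W'$ has moment constant $cc'$. Indeed, by Minkowski's inequality,
$$
\|f\|_4\leq c\,\|f\|_{L^4_{y'}(L^2_y)}\leq c\,\|f\|_{L^2_y(L^4_{y'})}\leq cc'\|f\|_2 .
$$

The point of the next lemma, a standard computation with symmetric statistics, is that its conclusion does not involve $c$.

\begin{lemma}\label{l.sym}
Let $W$ be a space of mean zero functions on $Y$ with moment constant $c$. Let $k\geq1$ and $r\geq\max(2k,c^{4k})$. Let $U$ be the space of functions on $Y^r$ spanned by
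\begin{equation}\label{e.ustat}
u(y_1,\dots,y_r)=\sum_{i_1,\dots,i_j\text{ distinct}}f(y_{i_1},\dots,y_{i_j}),
\end{equation}
where $0\leq j\leq k$ and $f\in W^{\otimes j}$ is symmetric. Then $U$ has moment constant $(16k)^k$.
\end{lemma}

\begin{proof}
Let $u$ be as in \eqref{e.ustat}, with $j\geq1$. Then
$$
\|u\|_2^2=j!\,r(r-1)\cdots(r-j+1)\|f\|_2^2\geq(r/2)^j\|f\|_2^2.
$$
Expand $\E u^4$, and group the terms by the partition of the $4j$ index positions that records which indices are equal. There are at most $(4j)^{4j}$ partitions, of three kinds.

If the partition has a singleton, its terms vanish.

If all blocks are pairs, there are at most $r^{2j}$ terms. Every variable then occurs in exactly two of the four factors. Applying Cauchy--Schwarz to one variable at a time bounds each term by $\|f\|_2^4$.

Otherwise there are at most $2j-1$ blocks, hence at most $r^{2j-1}$ terms. By H\"older's inequality each is at most $\|f\|_4^4\leq c^{4j}\|f\|_2^4\leq r\|f\|_2^4$.

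Altogether $\E u^4\leq(4j)^{4j}r^{2j}\|f\|_2^4\leq(4k)^{4k}4^k\|u\|_2^4$, so $\|u\|_4\leq(8k)^k\|u\|_2$. This also holds for $j=0$. Different values of $j$ give orthogonal functions, so summing over $j$ costs a factor of at most $\sqrt{k+1}\leq2^k$.
\end{proof}

\section{The proof}

We first construct the family of Theorem \ref{t.main} for the CAR algebra. For $n\geq1$ put
$$
k_n=2^n,\qquad c_n=3^{k_n/2}(16k_{n+1})^{k_{n+1}},
$$
and choose an integer $r_n\geq c_n^{4k_n}$. Note that $r_n\geq2k_n$. Write $[r]=\{1,\dots,r\}$. Consider the tree whose $n$th level is $T_n=[r_1]\times\cdots\times[r_n]$. Let $Z=\prod_n[r_n]$ be its space of branches, with the uniform product measure $\nu$. Let $G$ be the compact group of automorphisms of this rooted tree. Finally, choose powers of two $d_n\geq2^n|T_n|$, and realize $D$ as $\bigotimes_nM_{d_n}(\C)$.

\begin{definition}
An \emph{index of level $n$} is a pair $(v,i)$ with $v\in T_n$ and $i\in[d_n]$. Let $I$ be the set of all indices, and let $X=\{\pm1\}^I$, a compact group with Haar measure $m$. For $x\in X$ and $v\in T_n$, define the unit vector
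$$
\xi^x_v=d_n^{-1/2}\bigl(x(v,i)\bigr)_{i\leq d_n}\in\C^{d_n}.
$$
For $z\in Z$, let $\omega_{x,z}$ be the product state of $D$ given by the vectors $\xi^x_{z|n}$, and put
$$
\varphi_x=\int_Z\omega_{x,z}\,d\nu(z).
$$
Let $\rho_x\in\Rep(D,H)$ be the infinite multiple of the GNS representation of $\varphi_x$, chosen to be Borel in $x$.
\end{definition}

The group $G$ acts on $X$ by permuting the nodes. It preserves $\nu$, so $\varphi_{gx}=\varphi_x$ for $g\in G$. For $h\in X$ and $v\in T_n$, let $\delta_v(h)$ be the proportion of $i\in[d_n]$ with $h(v,i)=-1$. Define the Borel set
$$
\mathcal N=\Bigl\{h\in X:\sum_n\delta_{z|n}(h)<\infty\text{ for $\nu$-almost all }z\Bigr\}.
$$

\begin{lemma}\label{l.family}
Let $x\in X$.

{\rm(i)} If $h\in\mathcal N$, then $\rho_{xh}\simeq\rho_x$.

{\rm(ii)} $\rho_y\perp\rho_x$ for almost all $y$.
\end{lemma}

\begin{proof}
(i) Let $x_k$ agree with $xh$ on the levels up to $k$, and with $x$ on the others. For $v\in T_k$, let $\varphi_{x,v}\leq\varphi_x$ be the integral of $\omega_{x,z}$ over the branches through $v$. Then $\varphi_{x_k}=\sum_{v\in T_k}\varphi_{x,v}\circ\Ad u_v$, where $u_v$ is a tensor product of $k$ diagonal sign matrices. So $\varphi_{x_k}$ is normal with respect to $\rho_x$. Since $\langle\xi^x_v,\xi^{xh}_v\rangle=1-2\delta_v(h)$, we have
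$$
\|\varphi_{x_k}-\varphi_{xh}\|\leq\int_Z2\Bigl(1-\prod_{n>k}(1-2\delta_{z|n}(h))^2\Bigr)^{1/2}d\nu(z)\longrightarrow0 .
$$
Hence $\varphi_{xh}$ is normal with respect to $\rho_x$. By symmetry the two GNS representations are quasi-equivalent, so their infinite multiples are conjugate.

(ii) Let $p_n$ be the projection onto the span of $\{\xi^x_v:v\in T_n\}$, placed in the $n$th tensor factor of $D$. Then $\varphi_x(p_n)=1$. The average of $\varphi_y$ over $y$ is the trace, so
$$
\int\varphi_y(p_n)\,dm(y)\leq|T_n|/d_n\leq2^{-n}.
$$
Thus $\varphi_y(p_n)\to0$ for almost all $y$. Since $p_n$ commutes with the first $n-1$ tensor factors, it follows that $\rho_x(p_n)\to1$ and $\rho_y(p_n)\to0$ strongly. Every intertwiner is therefore zero.
\end{proof}

By Lemma \ref{l.family}, the main task is to prove the following statement, in which operator algebras no longer appear.

\begin{theorem}\label{t.ergodic}
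Let $F:X\to P(2^\N)$ be Borel. Suppose that $F(gx)\equiv_mF(x)$ and $F(xh)\equiv_mF(x)$ for all $x\in X$, $g\in G$ and $h\in\mathcal N$. Then $F$ maps a conull set into a single measure class.
\end{theorem}

The functions $w_S(x)=\prod_{\iota\in S}x(\iota)$, for finite $S\subseteq I$, form an orthonormal basis of real $L^2(X,m)$. Write $\hat f(S)=\langle f,w_S\rangle$. Let $s_n(S)$ be the number of indices of level $n$ in $S$. Let $t_n(S)$ be the number of nodes $v\in T_n$ such that $S$ contains an index $(v',i)$ with $v'\supseteq v$. Call $S$ \emph{$a$-thin} if
$$
s_n(S)\leq k_n\quad\text{and}\quad t_n(S)\leq k_n\qquad\text{for all }n\geq a.
$$
Let $\Pi_a$ be the orthogonal projection onto the closed span of the $w_S$ with $S$ $a$-thin. It commutes with the action of $G$.

\begin{lemma}\label{l.hyper}
For every $a\geq1$ there is $M_a<\infty$ such that $\|\Pi_af\|_4\leq M_a\|f\|_2$ for all $G$-invariant $f\in L^2(X,m)$.
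\end{lemma}

\begin{proof}
Fix $b\geq a$. For $n\leq b$ and $v\in T_n$, consider the functions of the coordinates $(v',i)$ with $v'\supseteq v$ and of level at most $b$. Let $W_n$ consist of those that are invariant under all automorphisms of the subtree above $v$ and are linear combinations of $w_S$ with $S$ $n$-thin. Up to the obvious identification, $W_n$ does not depend on $v$. We show by downward induction that $W_n$ has moment constant $c_n$.

For $n=b$ this follows from Bonami's lemma. Let $n<b$. Regard $f\in W_n$ as a function of the $d_n$ signs at $v$ and of the configurations $y_1,\dots,y_r$ on the subtrees above the $r=r_{n+1}$ children of $v$. Write $f=\sum_{J\subseteq[r]}f_J$, where $f_J$ collects the characters that involve exactly the subtrees in $J$.

Thinness gives $f_J=0$ for $|J|>k_{n+1}$, and $f_J$ has degree at most $k_n$ in the signs at $v$. As a function of any one $y_i$ with $i\in J$, it has mean zero and belongs to $W_{n+1}$. Here we use that subsets of $n$-thin sets are $(n+1)$-thin. Moreover $f$ is symmetric in $y_1,\dots,y_r$. Hence $W_n\subseteq\mathcal P\otimes U$, where $\mathcal P$ is the space of polynomials of degree at most $k_n$ in the signs at $v$, and $U$ is the space of Lemma \ref{l.sym} for the mean zero part of $W_{n+1}$, with $k=k_{n+1}$. That lemma applies by the choice of $r_{n+1}$. So $W_n$ has moment constant $3^{k_n/2}(16k_{n+1})^{k_{n+1}}=c_n$.

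Now let $f$ be $G$-invariant, and let $f_b$ be the conditional expectation of $\Pi_af$ given the levels up to $b$. Let $N$ be the number of indices of level less than $a$. Then $f_b\in L^2(\{\pm1\}^N)\otimes W_a^{\otimes|T_a|}$. The first factor has moment constant $2^{N/4}$, so $\|f_b\|_4\leq2^{N/4}c_a^{|T_a|}\|f\|_2$. This bound does not depend on $b$, and Fatou's lemma finishes the proof.
\end{proof}

Next we define the resampling. Independently for every $n\geq1$, \emph{mark} each node of level $n$ and each index of level $n$ with probability $2^{-n}$, all marks being independent. For $1\leq a\leq b<\infty$, let $R_{a,b}$ be the set of indices $(v,i)$ of level $n\in[a,b]$ such that either $(v,i)$ is marked, or $v|l$ is marked for some $l\in[a,n]$. Let $h_{a,b}\in X$ consist of independent uniform signs on $R_{a,b}$, and equal $1$ elsewhere. We write $\E$ for expectation over the marks and signs.

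If all indices in $S$ have level at most $b$, then $\E\,w_S(h_{a,b})$ is the probability that $S$ misses $R_{a,b}$. This equals
$$
\prod_{n\geq a}(1-2^{-n})^{s_n(S)+t_n(S)},
$$
which is at most $1/2$ unless $S$ is $a$-thin. By Parseval's identity,
\begin{equation}\label{e.energy}
\sum_S\hat f(S)^2\leq\E\int|f(x)-f(xh_{a,b})|^2\,dm(x),
\end{equation}
where the sum is over the sets $S$ that are not $a$-thin and have all indices of level at most $b$.

\begin{lemma}\label{l.stable}
Let $F$ be as in Theorem \ref{t.ergodic}, and put
$$
\eta(a,b)=\E\int\|F(x)-F(xh_{a,b})\|\,dm(x),\qquad\eta_a=\sup_{b\geq a}\eta(a,b).
$$
Then $\eta_a\to0$ as $a\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $a_1\leq b_1<a_2\leq b_2<\cdots$ with $\inf_j\eta(a_j,b_j)>0$. Put $h_j=h_{a_j,b_j}$. These elements live on disjoint sets of levels, so $h^s=\prod_jh_j^{s_j}$ is defined for every $s\in2^\N$.

We claim that, almost surely, $h^s\in\mathcal N$ for all $s$. It suffices to treat $h=\prod_jh_j$, since $\delta_v(h^s)\leq\delta_v(h)$. Fix a branch $z$. By Borel--Cantelli, almost surely only finitely many nodes $z|n$ are marked. So for all large $n$, the number $\delta_{z|n}(h)$ is at most the proportion of marked indices at $z|n$. These proportions have expectation $2^{-n}$, so their sum is almost surely finite. The claim follows by Fubini's theorem.

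Fix such an outcome, and fix $x$. The measures $F(xh^s)$ are all equivalent to $F(x)$. So $s\mapsto F(xh^s)$ is a bounded Borel map from $2^\N$ into the separable Banach space $L^1(F(x))$. It can therefore be approximated in mean, for the uniform measure $ds$, by maps that depend on finitely many coordinates of $s$. Changing $s_j$ multiplies $h^s$ by $h_j$, and hence
$$
\int_{2^\N}\|F(xh^s)-F(xh^sh_j)\|\,ds\longrightarrow0\qquad(j\to\infty).
$$
Integrate over $x$ and take expectations. Since $m$ is translation invariant, the left side becomes $\eta(a_j,b_j)$. Dominated convergence gives $\eta(a_j,b_j)\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.ergodic}]
The measure $\int_GF(gx)\,dg$ is equivalent to $F(x)$ and is Borel in $x$. So we may assume that $F$ is $G$-invariant. Put $\lambda=\int F(x)\,dm(x)$. We first show that $F(x)\ll\lambda$ for almost all $x$.

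Fix $l$ and $a$. For $C\in\mathcal C_l$ define
$$
f_C(x)=F(x)(C)^{1/2},\qquad g_C=\Pi_af_C .
$$
The function $f_C$ is $G$-invariant, and $\|f_C\|_2^2=\lambda(C)$. By Lemma \ref{l.hyper},
\begin{equation}\label{e.four}
\|g_C\|_4^4\leq M_a^4\lambda(C)^2 .
\end{equation}
We also have $\sum_C|f_C(x)-f_C(y)|^2\leq\|F(x)-F(y)\|$. Summing \eqref{e.energy} over $C$ and letting $b\to\infty$ therefore gives
\begin{equation}\label{e.close}
\sum_{C\in\mathcal C_l}\|f_C-g_C\|_2^2\leq\eta_a .
\end{equation}
If $\lambda(C)=0$, then $f_C=0$ almost everywhere. If $\lambda(C)>0$ and $L\geq1$, then
$$
f_C^2\leq2(f_C-g_C)^2+2g_C^2\leq2(f_C-g_C)^2+L\lambda(C)+\frac{g_C^4}{L\lambda(C)} .
$$
Together with \eqref{e.four} and \eqref{e.close}, this yields
$$
\int\sum_{C\in\mathcal C_l}\bigl(F(x)(C)-L\lambda(C)\bigr)^+dm(x)\leq2\eta_a+\frac{M_a^4}{L}.
$$
Let $l\to\infty$, then $L\to\infty$, and finally $a\to\infty$. By \eqref{e.sing} and Lemma \ref{l.stable}, the part of $F(x)$ singular to $\lambda$ vanishes for almost all $x$.

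On the conull Borel set where $F(x)\ll\lambda$, define
$$
\chi(x)=\lim_{n\to\infty}\min\Bigl(1,\,n\frac{dF(x)}{d\lambda}\Bigr)\in L^1(\lambda).
$$
This is the indicator of the set where the density is positive. The map $\chi$ is Borel, and $\chi(x)=\chi(y)$ exactly when $F(x)\equiv_mF(y)$. Every $h$ with finitely many entries $-1$ lies in $\mathcal N$, so $\chi$ and its domain are invariant under finite changes of $x$. By Kolmogorov's zero-one law, $\chi$ is almost everywhere constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
The type I case is Proposition \ref{p.typeI}. Suppose $A$ is not of type I. By Theorem \ref{t.corner}(i) we may apply Lemma \ref{l.transfer} with $B=D$. Put $\pi_x=\tilde\rho_x$. Then (a) holds by construction, and (b) follows from Lemma \ref{l.family}(ii). We have $\pi_{gx}\simeq\pi_x\simeq\pi_{xh}$ for $g\in G$ and $h\in\mathcal N$, so (c) follows from Theorem \ref{t.ergodic}.

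If $\simeq_A$ were Borel reducible to $\equiv_m$, then (c) would make almost all the $\pi_x$ conjugate to each other. This contradicts (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.nuclear}]
By Theorem \ref{t.corner} and Lemma \ref{l.transfer}, we have ${\simeq_D}\leq_B{\simeq_A}$ when $A$ is not of type I, and ${\simeq_A}\leq_B{\simeq_D}$ when $A$ is nuclear. For the latter, first extend representations to the unitization. Proposition \ref{p.typeI} settles the type I case. Applied to the nuclear algebra $C(2^\N)$, it also gives ${\equiv_m}\leq_B{\simeq_D}$. This inequality is strict by Theorem \ref{t.main}. Finally, a countably infinite amenable group has a nuclear C$^*$-algebra with uncountable spectrum.
\end{proof}

We turn to irreducible representations. Now write $D=\bigotimes_{n\geq1}M_2(\C)$. For a set $J$ of tensor factors, let $\varphi_J$ be the restriction of a state $\varphi$ to the corresponding subalgebra. We need the following facts.

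By Powers \cite[Theorems 2.5 and 2.7]{powers}, every pure state $\varphi$ satisfies
\begin{equation}\label{e.cluster}
\lim_{N\to\infty}\|\varphi_{[1,n]\cup(N,\infty)}-\varphi_{[1,n]}\otimes\varphi_{(N,\infty)}\|=0\qquad\text{for every }n.
\end{equation}
Moreover, pure states $\varphi,\psi$ have conjugate GNS representations, written $\varphi\sim\psi$, if and only if $\|\varphi_{(N,\infty)}-\psi_{(N,\infty)}\|\to0$.

For density matrices $\sigma,\tau$ on a finite dimensional space $H_1$, let $\Fid=\|\sigma^{1/2}\tau^{1/2}\|_1$ be their fidelity. The Powers--St\o rmer and Fuchs--van de Graaf inequalities are
\begin{gather}
\|\sigma^{1/2}-\tau^{1/2}\|_2^2\leq\|\sigma-\tau\|_1\leq2\|\sigma^{1/2}-\tau^{1/2}\|_2,\label{e.PS}\\
2(1-\Fid)\leq\|\sigma-\tau\|_1\leq2(1-\Fid^2)^{1/2}.\label{e.FG}
\end{gather}
If unit vectors $\xi,\zeta\in H_1\otimes H_2$ induce $\sigma$ and $\tau$, then Uhlmann's theorem says that $\Fid$ is the maximum of $|\langle(1\otimes w)\xi,\zeta\rangle|$ over contractions $w$ on $H_2$. See \cite[\S3.2]{watrous} for these three results.

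\begin{proof}[Proof of Theorem \ref{t.irr}]
Apply Theorem \ref{t.corner}(ii) and Lemma \ref{l.transfer} to the unitization of $A$, and then take the vector state at a fixed unit vector. This reduces the problem to the relation $\sim$ and a Borel probability measure $\mathbb P$ on the pure states of $D$.

Using \eqref{e.cluster} and dominated convergence, choose $0=n_0<n_1<\cdots$ such that the functions
$$
\varepsilon_i(\varphi)=\|\varphi_{[1,n_{i-1}]\cup(n_i,\infty)}-\varphi_{[1,n_{i-1}]}\otimes\varphi_{(n_i,\infty)}\|
$$
satisfy $\int\varepsilon_i\,d\mathbb P\leq2^{-i}$. Let $Y$ be the conull Borel set where $\sum_i\varepsilon_i<\infty$, and put $\gamma_p(\varphi)=\sum_{i\geq p}\varepsilon_i(\varphi)$. Call $\Lambda_i=(n_{i-1},n_i]$ the $i$th \emph{block}. Suppose $J_1<\cdots<J_k$, and that between any two consecutive ones lies a whole block $\Lambda_i$ with $i\geq p$. Splitting off one set at a time gives
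\begin{equation}\label{e.product}
\|\varphi_{J_1\cup\cdots\cup J_k}-\varphi_{J_1}\otimes\cdots\otimes\varphi_{J_k}\|\leq\gamma_p(\varphi).
\end{equation}

For $i\geq2$ let $\Delta_i=\Lambda_{i-1}\cup\Lambda_i\cup\Lambda_{i+1}$, and let $f_i(\varphi)$ be the square root of the density matrix of $\varphi_{\Delta_i}$. We claim that for $\varphi,\psi\in Y$,
\begin{equation}\label{e.l2}
\varphi\sim\psi\iff\sum_i\|f_i(\varphi)-f_i(\psi)\|_2^2<\infty .
\end{equation}
Listing the real coordinates of the $f_i$ then gives a reduction to $\ell^2$. In turn, $\ell^2$ reduces to $\equiv_m$ by sending $t$ to the product of the Gaussian measures with means $t_n$ and variance $1$, by Kakutani's theorem.

Put $\alpha_i=\langle f_i(\varphi),f_i(\psi)\rangle\in[0,1]$, so that the $i$th term in \eqref{e.l2} is $2(1-\alpha_i)$. Let $P\subseteq[p,\infty)$ be a finite set contained in one residue class modulo $4$. Put $\Delta=\bigcup_{i\in P}\Delta_i$, $\alpha=\prod_{i\in P}\alpha_i$ and $\gamma=\gamma_p(\varphi)+\gamma_p(\psi)$. By \eqref{e.product} and \eqref{e.PS},
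\begin{equation}\label{e.window}
2(1-\alpha)-\gamma\leq\|\varphi_\Delta-\psi_\Delta\|\leq2\sqrt{2(1-\alpha)}+\gamma .
\end{equation}
If $\varphi\sim\psi$, then for large $p$ the first inequality gives $\alpha\geq1/2$ for all such $P$. Hence $\sum_i(1-\alpha_i)<\infty$.

Conversely, suppose $\sum_i(1-\alpha_i)<\infty$, and let $0<\delta<1$. By \eqref{e.window} we can choose an odd $p\geq3$ such that $\gamma_p(\varphi)\leq\delta$, and $\|\varphi_\Delta-\psi_\Delta\|\leq\delta$ whenever $P\subseteq[p-1,\infty)$ is finite and lies in one residue class. Let $p'>p$ be odd, and put $J=\Lambda_p\cup\cdots\cup\Lambda_{p'}$. Let $S$ and $S'$ be the unions of the blocks $\Lambda_i\subseteq J$ with $i\equiv0$ and $i\equiv2\pmod4$, respectively. Each of $J\setminus S$ and $J\setminus S'$ is contained in a set $\Delta$ as above. So $\varphi$ and $\psi$ are within $\delta$ on each of these two sets.

Write the GNS space of $\varphi$ as $H_J\otimes K$, where $H_J=\bigotimes_{n\in J}\C^2$, and let $\xi$ be the cyclic vector. Since $\varphi$ is pure, the tensor factors outside $J$ act irreducibly on the infinite dimensional space $K$. Choose a unit vector $\zeta\in H_J\otimes K$ inducing $\psi_J$. By \eqref{e.FG} and Uhlmann's theorem, there are contractions $w$ on $H_S\otimes K$ and $w'$ on $H_{S'}\otimes K$ with
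$$
\|w\xi-\zeta\|\leq\sqrt\delta,\qquad\|w'\xi-\zeta\|\leq\sqrt\delta .
$$
Apply \eqref{e.product} to the even blocks in $J$ together with the two components of the complement $J^c$. It gives
$$
\|\varphi_{S'\cup S\cup J^c}-\varphi_{S'}\otimes\varphi_{S\cup J^c}\|\leq3\delta .
$$
By Kaplansky density this bound extends to the corresponding normal functionals on $\mathcal B(H_{S'}\otimes H_S\otimes K)$. Evaluate them at $w^*w'$. With $w''=(\varphi_{S'}\otimes\mathrm{id})(w')$, which is a contraction on $K$ alone, we get
$$
|\langle w'\xi,w\xi\rangle-\langle w''\xi,w\xi\rangle|\leq3\delta .
$$
Therefore $|\langle w''\xi,\zeta\rangle-1|\leq3\sqrt\delta+3\delta\leq6\sqrt\delta$. By Uhlmann's theorem and \eqref{e.FG} again, $\|\varphi_J-\psi_J\|\leq7\delta^{1/4}$. Letting $p'\to\infty$ gives the same bound on $(n_{p-1},\infty)$. As $\delta$ was arbitrary, $\varphi\sim\psi$.
\end{proof}

Hjorth and T\"ornquist deduced from their theorem that unitary equivalence of probability measure preserving actions, meaning conjugacy of their Koopman representations, is Borel. This answered a question of Kechris \cite{kechris}. Theorem \ref{t.main} sharpens that consequence too.

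\begin{corollary}
Let $\Gamma$ be a countably infinite group. Unitary equivalence of free, weakly mixing, probability measure preserving actions of $\Gamma$ is Borel reducible to $\equiv_m$ if and only if $\Gamma$ is abelian by finite.
\end{corollary}

\begin{proof}
One direction follows from Theorem \ref{t.groups}. For the other, take the representations $\pi_x=\tilde\rho_x$ constructed above for $A=C^*(\Gamma)$. By the last assertion of Lemma \ref{l.transfer}, they have no non-zero finite dimensional subrepresentations.

Let $a_x$ be the product of a Bernoulli shift with the Gaussian action of $\pi_x$, viewed as an orthogonal representation; see \cite[Appendix E]{kechris}. Then $a_x$ is free, weakly mixing and Borel in $x$. Its Koopman representation contains $\pi_x$, and conjugate representations give isomorphic actions.

If there were a reduction to $\equiv_m$, then by (c) almost all $\pi_x$ would be contained in a single representation on a separable space. By (b), every conull set contains $\aleph_1$ points whose representations are pairwise disjoint. These would occupy pairwise orthogonal subspaces, which is impossible.
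\end{proof}

\begin{remark}\label{r.open}
Two questions remain unanswered here. The first is whether conjugacy in $\Rep(\F_\infty,H)$ is Borel reducible to $\simeq_D$. Lupini \cite{lupini} showed that the corresponding statement for irreducible representations is false. His obstruction is a countable Borel equivalence relation, and all of those reduce to $\equiv_m$, so it does not settle the question for arbitrary representations. For non-amenable groups, therefore, we obtain the lower bound $\simeq_D$ but not the exact degree. The second question is whether, in Theorem \ref{t.irr}, the reduction to $\equiv_m$ can be defined on all irreducible representations at once.
\end{remark}

\end{document}
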